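\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title[The B. and M. Shapiro conjecture and Dunkl operators]
{The B. and M. Shapiro conjecture and Dunkl operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukhin, Tarasov and Varchenko,
conjectured by B. and M. Shapiro: a complex space of polynomials whose
Wronskian has no roots off the real line is spanned by real polynomials.

When the roots are simple, two terms of a Laurent expansion express the
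differential equation of the space through the roots and one further
number for each root. A monomial in Dunkl operators, applied to a constant
function, exhibits these numbers as eigenvalues of real symmetric matrices.
Multiple roots are reached by continuity. The proof uses no Bethe ansatz,
Schubert calculus or representation theory, and it does not count solutions.

In the Appendix, the same argument gives the reality theorem for
Calogero--Moser matrices.
\end{abstract}

\maketitle

\section{The B. and M. Shapiro conjecture}

\subsection{Statement of the result}
Let $V\subset\C[x]$ be a subspace of finite dimension $N\geq1$. Call $V$
{\it real} if it is spanned by elements of $\R[x]$. Equivalently, $V$ is
preserved by complex conjugation of coefficients.

Write $\Wr(f_1,\dots,f_N)=\det\bigl(f_i^{(j-1)}\bigr)_{i,j=1}^N$. Choose a
basis $f_1,\dots,f_N$ of $V$ made of monic polynomials of degrees
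$d_1<\dots<d_N$. Its Wronskian is a polynomial of degree
\begin{equation}\label{degree}
n\ =\ \sum_{j=1}^N\,(d_j-j+1)\,,
\end{equation}
whose leading coefficient is the Vandermonde determinant
$\prod_{i<j}(d_j-d_i)$. Dividing by this coefficient, we obtain a
polynomial $\Wr_V$ that depends only on $V$, {\it the Wronskian of $V$}.

\begin{theorem}\label{main}
Every space $V$ such that $\Wr_V$ has no roots in $\C\setminus\R$ is real.
\end{theorem}

B. and M. Shapiro conjectured this in 1993. Eremenko and Gabrielov settled
the case $N=2$ in \cite{EG1,EG2}. Mukhin, Tarasov and Varchenko proved the
theorem in \cite{MTV1} by the Bethe ansatz, and gave a second proof in
\cite{MTV2}. Purbhoo \cite{P} simplified their approach, replacing the
Bethe ansatz by an identity in the group algebra of the symmetric group;
see also \cite{KP}. Levinson and Purbhoo \cite{LP} found a topological
proof. Gordon, Horozov and Yakimov \cite{GHY} deduced the theorem from the
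representation theory of rational Cherednik algebras \cite{EtG}, Wilson's
theory of the adelic Grassmannian \cite{W}, and a deformation argument.

The proofs in \cite{MTV1,P,KP} produce spaces of polynomials from
eigenvectors of the Bethe algebra, and must then show that no space has
been missed. We go in the opposite direction and produce one eigenvector
from the given space. This removes the question of completeness, and the
higher Gaudin Hamiltonians are not needed. Apart from linear algebra and
calculus, we rely only on two textbook facts about holomorphic maps. They
are stated in Section \ref{reduction} and serve only to pass from simple
roots to multiple roots.

\subsection{Rational curves ramified on a circle}
We recall an application from \cite{MTV1}. Let
$\phi:\C\PP^1\to\C\PP^{N-1}$ be a rational curve that lies in no
hyperplane. In an affine coordinate, $\phi=(f_1:\dots:f_N)$, where the
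$f_i$ are linearly independent polynomials without a common root. The
finite {\it ramification points} of $\phi$ are the roots of
$\Wr(f_1,\dots,f_N)$.

\begin{cor}
If a circle $S\subset\C\PP^1$ contains every ramification point of $\phi$,
then $\phi(S)\subset\R\PP^{N-1}$ in suitable projective coordinates.
\end{cor}

To see this, choose the affine coordinate so that $S=\R\cup\{\infty\}$. By
Theorem \ref{main}, a linear change of coordinates in $\C\PP^{N-1}$ makes
all the $f_i$ real.

\subsection{Reduction of Theorem \ref{main} to the case of simple roots}
\label{reduction}

\begin{theorem}\label{simple}
If $\Wr_V=\prod_{i=1}^n(x-z_i)$ with distinct real $z_1,\dots,z_n$, then
$V$ is real.
\end{theorem}

As in \cite{MTV1}, Theorem \ref{main} follows by continuity. We use the
following facts; see \cite[Sections 14.3 and 15.1]{R}.
\begin{itemize}
\item A compact analytic subset of $\C^m$ is finite.
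\item A holomorphic map with finite fibers between complex manifolds of
the same dimension is open.
\end{itemize}

Let $V_0$ satisfy the hypothesis of Theorem \ref{main}. Let $\C_d[x]$ be
the space of polynomials of degree at most $d$, and take $d$ with
$V_0\subset\C_d[x]$. The Grassmannian $G$ of $N$-dimensional subspaces of
$\C_d[x]$ is a compact complex manifold of dimension $m=N(d+1-N)$. By
\eqref{degree}, the Wronskian defines a holomorphic map
$\pi:G\to\PP(\C_m[x])$, and the target also has dimension $m$.

Given a nonzero $T\in\C_m[x]$, pick $x_0$ with $T(x_0)\neq0$. Every space
in the fiber of $\pi$ over $T$ is a complement in $\C_d[x]$ to the subspace
of multiples of $(x-x_0)^N$. These complements form an affine chart
$\C^m\subset G$. So the fiber is a compact analytic subset of $\C^m$, and
is finite. Hence $\pi$ is open.

The polynomial $\Wr_{V_0}$ is a limit of polynomials whose roots are real
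and simple. Since $\pi$ is open, every neighborhood of $V_0$ contains a
space with such a Wronskian, and that space is real by Theorem
\ref{simple}. The real spaces are the fixed points of complex conjugation
on $G$, so they form a closed set. Therefore $V_0$ is real.

\subsection{Reduction of Theorem \ref{simple} to two statements about a matrix}
\label{matrix section}
{\it The fundamental differential operator} of $V$ is given by
\begin{equation}\label{D}
D_Vf\ =\ \frac{\Wr(f_1,\dots,f_N,f)}{\Wr(f_1,\dots,f_N)}\ .
\end{equation}
It is monic of order $N$ and annihilates $V$, so its kernel is exactly $V$.

Let $\bs z=(z_1,\dots,z_n)\in\C^n$ have distinct coordinates, and let
$\bs p=(p_1,\dots,p_n)\in\C^n$. {\it The Calogero--Moser matrix}
$Q=Q(\bs z,\bs p)$ acts on vectors $v\in\C^n$ by
\begin{equation}\label{Q}
(Qv)_i\ =\ p_i\,v_i\ -\ \sum_{j\neq i}\frac{v_j}{z_i-z_j}\ .
\end{equation}
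Put $e=(1,\dots,1)\in\C^n$.

\begin{theorem}\label{operator}
Let $\Wr_V=\prod_{i=1}^n(x-z_i)$ with distinct $z_1,\dots,z_n\in\C$ and
$n\geq1$. Then there is $\bs p\in\C^n$ such that $Q=Q(\bs z,\bs p)$
satisfies $Q^Ne=0$ and
\begin{equation}\label{DQ}
D_V\ =\ \frac{d^N}{dx^N}\ -\ \sum_{k=1}^N\sum_{i=1}^n\,
\frac{(Q^{k-1}e)_i}{x-z_i}\ \frac{d^{N-k}}{dx^{N-k}}\ .
\end{equation}
\end{theorem}

\begin{theorem}\label{reality}
Let $z_1,\dots,z_n$ be distinct real numbers and $\bs p\in\C^n$. If
$Q(\bs z,\bs p)^Ne=0$ for some $N$, then $\bs p\in\R^n$.
\end{theorem}

These two statements imply Theorem \ref{simple}. If $n=0$, then
$V=\C_{N-1}[x]$ by \eqref{degree}. If $n\geq1$, they show that $Q$ is real,
so $D_V$ has coefficients in $\R(x)$ by \eqref{DQ}. Its kernel $V$ is then
preserved by conjugation.

\subsection{Structure of the paper and sources of the method}
Theorem \ref{operator} is proved in Section \ref{sec matrix} and Theorem
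\ref{reality} in Section \ref{sec eigen}. The Appendix contains a variant
of Theorem \ref{reality} and is not used elsewhere.

The objects in the proof are known, and so are the relations among them.
The matrix $Q$ goes back to Moser \cite{M}, and its connection with spaces
of polynomials is due to Wilson \cite{W}. An expression for $D_V$ through
$Q$, and the identification of nilpotent matrices $Q$ with the joint
spectrum of the Gaudin Hamiltonians, are in \cite{MTV4,MTV6}. There the
identification is derived from the completeness of the Bethe ansatz and
from \cite{MTV2}.

The operators $Y_a$ of Section \ref{sec eigen} are Dunkl's operators
\cite{D} in the classical limit studied by Etingof and Ginzburg \cite{EtG},
and Lemma \ref{restriction} is their way of recovering $Q$. Both $Q$ and
these operators occur in \cite{GHY}, which is the closest earlier proof in
its ingredients. Identity \eqref{three}, and its use to prove
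commutativity, are as in Fomin and Kirillov \cite{FK}. For the link between
Dunkl and Gaudin operators, see \cite{MTV5} and \cite[Section 13.2]{BR}.
The idea of obtaining reality from the symmetry of the Gaudin Hamiltonians
belongs to \cite{MTV1}.

Our contribution is the direct passage from $V$ to $Q$ and from $Q$ to an
eigenvector, which makes the proof independent of all these theories. We
have not seen this argument in the literature.

\section{Construction of the Calogero--Moser matrix}
\label{sec matrix}

\subsection{Coefficients of the fundamental operator}
Let $V$ be as in Theorem \ref{operator}, and put $W=\Wr(f_1,\dots,f_N)$.

\begin{lem}\label{fractions}
There are vectors $c_k=(c_{k,1},\dots,c_{k,n})\in\C^n$, $k=1,\dots,N$, such
that $c_1=e$ and
\[
D_V\ =\ \frac{d^N}{dx^N}\ -\ \sum_{k=1}^N\sum_{j=1}^n\,
\frac{c_{k,j}}{x-z_j}\ \frac{d^{N-k}}{dx^{N-k}}\ .
\]
\end{lem}

\begin{proof}
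Expand the numerator of \eqref{D} along the row containing $f$. The
coefficient of $f^{(N-k)}$ in $D_Vf$ is $(-1)^kW_k/W$, where $W_k$ is the
determinant formed by the derivatives of $f_1,\dots,f_N$ of orders
$0,\dots,N$ other than $N-k$. The sum of these orders is larger by $k$ than
the corresponding sum for $W$, so $\deg W_k\leq n-k$. Thus $W_k/W$ vanishes
at infinity, and its poles are simple and lie among the $z_j$. Finally,
$W_1/W=W'/W=\sum_j1/(x-z_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{operator}}
Put $c_{N+1}=0$ and fix $i$. Every $f\in V$ satisfies
\[
f^{(N)}(x)\ =\ \sum_{k=1}^N\sum_{j=1}^n\,
\frac{c_{k,j}}{x-z_j}\,f^{(N-k)}(x)\,.
\]
Compare the residues and the constant terms of the Laurent expansions of
the two sides at $z_i$. This gives
\begin{align}
\sum_{k=1}^N\,c_{k,i}\,f^{(N-k)}(z_i)\ &=\ 0\,,\label{res}\\
\sum_{k=1}^N\Bigl(c_{k+1,i}+\sum_{j\neq i}\frac{c_{k,j}}{z_i-z_j}\Bigr)
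f^{(N-k)}(z_i)\ &=\ 0\,.\label{const}
\end{align}
In \eqref{const}, the term $f^{(N)}(z_i)$ has canceled because $c_{1,i}=1$.

Both equations are linear relations among the columns of the Wronski matrix
of $f_1,\dots,f_N$ at $z_i$. This matrix has rank $N-1$. Indeed, it is
singular, and if its rank were smaller, then all its cofactors would
vanish, giving $W'(z_i)=0$. The relations among its columns therefore form
a line. Relation \eqref{res} is nontrivial, since $c_{1,i}=1$. Hence there
is $p_i\in\C$ such that
\[
c_{k+1,i}\ +\ \sum_{j\neq i}\frac{c_{k,j}}{z_i-z_j}\ =\ p_i\,c_{k,i}\,,
\qquad k=1,\dots,N.
\]
Taken for all $i$, these equations say that $c_{k+1}=Qc_k$. So
$c_k=Q^{k-1}e$, which is \eqref{DQ}, and $Q^Ne=c_{N+1}=0$. \qed

\section{Eigenvectors of the Gaudin Hamiltonians}
\label{sec eigen}

\subsection{Dunkl operators}
Fix distinct $z_1,\dots,z_n\in\C$ and any $\bs p\in\C^n$. Let $\F$ be the
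space of complex functions on the symmetric group $\Sigma_n$. Permutations
are multiplied by the rule $(\sigma\tau)(a)=\sigma(\tau(a))$, and $s_{ab}$
is the transposition of $a$ and $b$. For $a\neq b$ in $\{1,\dots,n\}$,
define operators on $\F$ by
\[
(P_a\varphi)(\sigma)=p_{\sigma(a)}\,\varphi(\sigma)\,,\qquad
(R_{ab}\varphi)(\sigma)=
\frac{\varphi(\sigma s_{ab})}{z_{\sigma(a)}-z_{\sigma(b)}}\ .
\]
{\it The Dunkl operators} are
\[
Y_a\ =\ P_a-\sum_{b\neq a}R_{ab}\,,\qquad a=1,\dots,n.
\]

\begin{lem}\label{commute}
The operators $Y_1,\dots,Y_n$ commute.
\end{lem}

\begin{proof}
Let $a,b,c,d$ denote distinct indices. By the definitions, the operators
$P_a$ commute with each other, $R_{ba}=-R_{ab}$, and $R_{ab}$ commutes with
$P_c$, with $P_a+P_b$, and with $R_{cd}$. We claim that also
\begin{equation}\label{three}
T_{abc}\ :=\ R_{ab}R_{bc}+R_{bc}R_{ca}+R_{ca}R_{ab}\ =\ 0\,.
\end{equation}
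Indeed, writing $u_a=z_{\sigma(a)}$, we have
\[
(R_{ab}R_{bc}\,\varphi)(\sigma)\ =\
\frac{\varphi(\sigma s_{ab}s_{bc})}{(u_a-u_b)(u_a-u_c)}\ .
\]
The numerator is unchanged by a cyclic shift of $a,b,c$, and the three
cyclic shifts of $(u_a-u_b)^{-1}(u_a-u_c)^{-1}$ add up to zero. This proves
\eqref{three}. Now
\[
[Y_a,Y_b]\ =\ [P_a+P_b,R_{ab}]+\sum_{c\neq a,b}
\bigl([R_{ab},R_{bc}]+[R_{ab},R_{ac}]+[R_{ac},R_{bc}]\bigr)\,.
\]
The first term is zero, and the summand with index $c$ is
$T_{abc}-T_{bac}=0$.
\end{proof}

For $v\in\C^n$, define $v^{[a]}\in\F$ by $v^{[a]}(\sigma)=v_{\sigma(a)}$.
For every $a$, the function $e^{[a]}$ is the constant function $\one$.

\begin{lem}\label{restriction}
We have $Y_a\,v^{[a]}=(Qv)^{[a]}$ for all $v\in\C^n$ and all $a$.
\end{lem}

\begin{proof}
Since $v^{[a]}(\sigma s_{ab})=v_{\sigma(b)}$, the value of $Y_av^{[a]}$ at
$\sigma$ is the right side of \eqref{Q} with $i=\sigma(a)$ and
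$j=\sigma(b)$.
\end{proof}

\subsection{Construction of an eigenvector}
{\it The Gaudin Hamiltonians} are the operators on $\F$ given by
\[
(H_i\varphi)(\sigma)\ =\ \sum_{j\neq i}\,
\frac{\varphi(s_{ij}\sigma)}{z_i-z_j}\ ,\qquad i=1,\dots,n.
\]
If $\sigma(a)=i$ and $\sigma(b)=j$, then $\sigma s_{ab}=s_{ij}\sigma$.
Hence, for all $\varphi\in\F$,
\begin{equation}\label{YH}
(Y_a\varphi)(\sigma)\ =\ p_i\,\varphi(\sigma)-(H_i\varphi)(\sigma)
\qquad\text{whenever }\ \sigma(a)=i\,.
\end{equation}

\begin{theorem}\label{eigenvector}
If $Q^Ne=0$, then there is a nonzero $\psi\in\F$ such that
$H_i\psi=p_i\psi$ for $i=1,\dots,n$.
\end{theorem}

\begin{proof}
By Lemma \ref{restriction}, $Y_a^N\one=(Q^Ne)^{[a]}=0$ for every $a$.
Consider the functions
\[
Y_1^{m_1}\cdots Y_n^{m_n}\,\one\,,\qquad m_1,\dots,m_n\geq0\,.
\]
By Lemma \ref{commute}, such a function is zero as soon as some
$m_a\geq N$. It is nonzero when all $m_a=0$. Let $\psi$ be a nonzero one
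with $m_1+\dots+m_n$ as large as possible. By Lemma \ref{commute} again,
$Y_a\psi=0$ for every $a$. Given $i$ and $\sigma$, apply \eqref{YH} with
$a=\sigma^{-1}(i)$ to get $(H_i\psi)(\sigma)=p_i\psi(\sigma)$.
\end{proof}

\noindent{\bf Example.} Let $V$ be spanned by $x$ and $x^2+1$. Then
$\bs z=(1,-1)$, $\bs p=(-1/2,1/2)$,
\[
D_V=\frac{d^2}{dx^2}-\frac{2x}{x^2-1}\,\frac{d}{dx}+\frac{2}{x^2-1}\ ,
\qquad
Q=\frac12\begin{pmatrix}-1&-1\\ 1&1\end{pmatrix}.
\]
We have $Qe=(-1,1)$ and $Q^2e=0$. The eigenvector $\psi=Y_2\one$ is the
sign function on $\Sigma_2$.

\subsection{Proof of Theorem \ref{reality}}
In the basis of delta functions of $\F$, the matrix of $H_i$ has the entry
$1/(z_i-z_j)$ in each position $(\sigma,s_{ij}\sigma)$, $j\neq i$, and
zeros elsewhere. It is symmetric because $s_{ij}^2=1$, and it is real
because $\bs z$ is real. By Theorem \ref{eigenvector}, $p_i$ is one of its
eigenvalues. Hence $p_i\in\R$. This proves Theorem \ref{reality}, and with
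it Theorems \ref{simple} and \ref{main}. \qed

\section{Appendix}

The following theorem is due to Mukhin, Tarasov and Varchenko \cite{MTV3};
another proof is in \cite{GHY}. It also follows from the lemmas of Section
\ref{sec eigen}.

\begin{theorem}
Let $z_1,\dots,z_n$ be distinct real numbers and $\bs p\in\C^n$. If all
eigenvalues of $Q(\bs z,\bs p)$ are real, then $\bs p\in\R^n$.
\end{theorem}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $Q$. By Lemma
\ref{restriction} and the Cayley--Hamilton theorem, the subspace
$\bigcap_a\ker\chi(Y_a)$ contains $\one$. By Lemma \ref{commute}, this
subspace is preserved by $Y_1,\dots,Y_n$ and contains a common eigenvector
$\psi$. The corresponding eigenvalues $\mu_1,\dots,\mu_n$ are roots of
$\chi$, so they are real. By \eqref{YH},
\[
p_i\,\psi(\sigma)\ =\ (H_i\psi)(\sigma)+\mu_{\sigma^{-1}(i)}\,\psi(\sigma)
\qquad\text{for all }\ \sigma\in\Sigma_n\,.
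\]
Thus $p_i$ is an eigenvalue of the sum of $H_i$ and a real diagonal matrix.
This sum is real and symmetric, so $p_i\in\R$.
\end{proof}

\end{document}
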